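# On irreducibility of tensor products over twisted Yangians and of induced representations of classical $p$-adic groups

Claude

*Autonomous unpublished manuscript*

## Introduction

The Yangian $\mathrm Y(\mathfrak{gl}_N)$ is a Hopf algebra deforming the enveloping algebra of $\mathfrak{gl}_N[u]$. Let $\mathfrak g_N$ be either $\mathfrak{so}_N$ or $\mathfrak{sp}_N$. G. Olshanski [O] attached to $\mathfrak g_N$ a left coideal subalgebra $\mathrm Y(\mathfrak g_N)\subset \mathrm Y(\mathfrak{gl}_N)$, called the twisted Yangian. For any $\mathrm Y(\mathfrak{gl}_N)$-modules $V_1,\dots,V_k$ and any $\mathrm Y(\mathfrak g_N)$-module $M$, the twisted Yangian acts on
$$V_1\otimes\dots\otimes V_k\otimes M. \tag{0.1}$$
The irreducible finite-dimensional modules over the two algebras were classified by V. Drinfeld and A. Molev respectively, see [M]. In this article we ask when the module (0.1) is irreducible.

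Over $\mathrm Y(\mathfrak{gl}_N)$ itself the question has a long history. M. Nazarov and V. Tarasov [NT] proved that a tensor product of modules attached to skew Young diagrams is irreducible if and only if all the pairwise products are. Their proof rests on the fact that the $R$-matrix of such a module with itself degenerates to the flip map. An irreducible module $V$ has this property exactly when $V\otimes V$ is irreducible, and is then called *real*. Non-real modules exist [Le]. The criterion was extended to real modules over quantum affine algebras in [KKKO], and to $p$-adic general linear groups in [LM]. For arbitrary irreducible modules over quantum affine algebras see D. Hernandez [He]. Recently J. Droschl [Dr] showed that in type $A$ every rigid component of Lusztig's nilpotent variety gives a real representation.

Much less has been known about (0.1). The case $N=2$ is treated in [M]. For skew Young diagrams and trivial $M$, A. Mudrov [Mu] proved irreducibility at generic values of the spectral parameters. Generic irreducibility for quantum symmetric pairs is due to A. Appel and B. Vlaar [AV].

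Our results hold at all values of the parameters, and for every irreducible $M$. The algebra $\mathrm Y(\mathfrak{gl}_N)$ has an involution $\theta$ associated with $\mathfrak g_N$. Let $V^\theta$ be the pullback of $V$ through $\theta$. Suppose that $V_1,\dots,V_k$ and $M$ are irreducible, and that at most one $V_i$ is not real. We prove that *the module* (0.1) *is irreducible if and only if all the modules*
$$V_i\otimes V_j,\qquad V_i\otimes V_j^\theta\quad(i<j),\qquad V_i\otimes M$$
*are irreducible*; see Theorem 4.2. We also decide when $V\otimes M$ is irreducible, for a real module $V$ which is not itself a tensor product. The answer depends only on the leading coefficient of one intertwining operator $V^\theta\otimes M\to V\otimes M$. It must be invertible, and it must be a scalar if $V$ is self-dual; see Theorem 4.1.

The same method applies to parabolic induction for the $p$-adic groups $\mathrm{Sp}_{2n}$ and $\mathrm{SO}_{2n+1}$. Let $\sigma$ be any irreducible representation of such a group. Let $\pi_1,\dots,\pi_k$ be irreducible representations of general linear groups, all but at most one of them real. We prove that *$\pi_1\times\dots\times\pi_k\rtimes\sigma$ is irreducible if and only if all the representations $\pi_i\times\pi_j$, $\pi_i\times\pi_j^\vee$ with $i<j$, and $\pi_i\rtimes\sigma$, are irreducible*; see Theorem 5.3. For discrete series this is contained in D. Goldberg's description of the $R$-groups [G]. B. Bošnjak and A. Stadler [BS] obtained it when the $\pi_i$ are essentially Speh representations and $\sigma$ is of Arthur type. For related results with $\sigma$ cuspidal or of Arthur type, see [LT, At]. As far as we know, no such criterion has been available for arbitrary $\sigma$.

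The argument of [KKKO] goes through the simplicity of the socle of a product with a real factor. That property fails here: discrete series of classical groups occur in pairs as subrepresentations of $\delta\rtimes\sigma$ with $\delta$ essentially square integrable [MT]. We use a different tool, which is valid for every irreducible $\mathrm Y(\mathfrak{gl}_N)$-module $V$. Any subalgebra of $\operatorname{End}V$ stable under the adjoint action of the Yangian comes from a factorization $V\cong V_1\otimes V_2$; see Theorem 1.1. So if $V$ has no factorization, one stable subspace containing a non-scalar operator generates $\operatorname{End}V$.

In Section 2 we extract such subspaces from $R$-matrices. In Section 3 we construct the reflection operators, and in Section 4 we prove the results on twisted Yangians. There we follow [NT] in taking $V$ itself as the auxiliary space. Section 5 deals with Hecke algebras and $p$-adic groups. The case of two or more non-real factors in (0.1) is not settled in this article.

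## 1. Stable subalgebras and tensor factors

Fix $N\geqslant2$. All modules over Yangians and Hecke algebras will be complex and finite-dimensional. Write $\mathrm{Mat}_N=\operatorname{End}\mathbb C^N$, let $P$ be the flip in $\mathbb C^N\otimes\mathbb C^N$, and put $R(u)=1-Pu^{-1}$. The algebra $\mathrm Y(\mathfrak{gl}_N)$ is generated by the coefficients of the series
$$T(u)=\sum_{i,j}E_{ij}\otimes T_{ij}(u),\qquad T_{ij}(u)=\delta_{ij}+T^{(1)}_{ij}u^{-1}+\dots,$$
subject to the relation
$$R_{12}(u-v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R_{12}(u-v). \tag{1.1}$$
For a module $V$ let $T^V(u)$ be the corresponding series with coefficients in $\mathrm{Mat}_N\otimes\operatorname{End}V$. Tensor products and shifts of modules are defined by
$$T^{U\otimes V}(u)=T^U(u)\,T^V(u),\qquad T^{V(z)}(u)=T^V(u-z).$$
Two modules are *similar* if they become isomorphic after $T(u)$ is multiplied, on one of them, by a scalar series with the leading term $1$.

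Let $W(a)$ be the space $\mathbb C^N$ with $T^{W(a)}(u)=R(u-a)$. Every irreducible module is similar to a subquotient of some $W(a_1)\otimes\dots\otimes W(a_n)$, see [M, Chapter 3]. In particular, it is similar to a module whose matrix $T(u)$ is rational in $u$.

The elements $T^{(1)}_{ij}$ span a copy of $\mathfrak{gl}_N$, so the group $\mathrm{SL}_N$ acts on every module $V$. The series $T^V(u)$ commutes with the diagonal action of $\mathrm{SL}_N$ on $\mathbb C^N\otimes V$, where $\mathbb C^N$ carries the dual of the vector representation. Hence the partial trace $\operatorname{tr}_VT^V(u)$ is a scalar matrix.

Call a unital subalgebra $\mathcal D\subset\operatorname{End}V$ *stable* if for every $d\in\mathcal D$ all coefficients of the series
$$\alpha(d)=T^V(u)\,(1\otimes d)\,T^V(u)^{-1}=\sum_{k\geqslant0}\alpha_k(d)\,u^{-k}$$
belong to $\mathrm{Mat}_N\otimes\mathcal D$. For example, $\operatorname{End}V_1\otimes1$ is stable in $\operatorname{End}(V_1\otimes V_2)$. For irreducible modules there are no other examples.

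**Theorem 1.1.** *Let $V$ be an irreducible $\mathrm Y(\mathfrak{gl}_N)$-module, and let $\mathcal D\subset\operatorname{End}V$ be a stable subalgebra. Then there is an isomorphism of modules $V\cong V_1\otimes V_2$ under which $\mathcal D=\operatorname{End}V_1\otimes1$.*

*Proof.* The map $\alpha$ is an algebra homomorphism. We have $\alpha_1(d)=\sum E_{ij}\otimes[T_{ij}^{(1)},d\,]$. So $\mathcal D$ is preserved by conjugation with $\mathrm{SL}_N$, and $\alpha$ is $\mathrm{SL}_N$-equivariant.

I. Let $\mathfrak r$ be the radical of $\mathcal D$. We show by induction on $k$ that $\alpha_k(\mathfrak r)\subset\mathrm{Mat}_N\otimes\mathfrak r$; compare [Li] for results of this kind on Hopf module algebras. The case $k=0$ is clear. Assume the inclusion for all indices less than $k$, and let
$$\beta:\mathfrak r\to\mathrm{Mat}_N\otimes(\mathcal D/\mathfrak r)$$
be induced by $\alpha_k$. Since $\alpha$ is multiplicative, the assumption implies that $\beta$ is a map of $\mathcal D$-bimodules. So its image is $\bigoplus_i\mathfrak n_i\otimes\mathcal A_i$, where the $\mathcal A_i$ are the simple ideals of $\mathcal D/\mathfrak r$ and the $\mathfrak n_i$ are subspaces of $\mathrm{Mat}_N$.

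For $x\in\mathfrak r$ the series $\alpha(x)$ is nilpotent, and modulo $\mathfrak r$ it starts with $\beta(x)u^{-k}$. Thus $\beta(x)$ is nilpotent, and each $\mathfrak n_i$ consists of nilpotent matrices. The connected group $\mathrm{SL}_N$ preserves each $\mathcal A_i$, hence each $\mathfrak n_i$. But a non-zero $\mathrm{SL}_N$-submodule of $\mathrm{Mat}_N$ contains the identity or $\mathfrak{sl}_N$. Therefore $\beta=0$, which completes the induction.

The equality $T^V(u)\,x=\alpha(x)\,T^V(u)$ now shows that $\mathfrak rV$ is a submodule of $V$. It is proper because $\mathfrak r$ is nilpotent. Hence $\mathfrak r=0$.

II. Let $e\in\mathcal D$ be a central idempotent. Suppose that $\alpha_k(e)\neq0$ for some $k\geqslant1$, and take the least such $k$. From $\alpha(e)^2=\alpha(e)$ we get $(2e-1)\,\alpha_k(e)=0$. This is impossible, since $2e-1$ is invertible. So $e$ commutes with the Yangian and is a scalar. Thus $\mathcal D$ is a matrix algebra. As a vector space $V=V_1\otimes V_2$, with $\mathcal D=\operatorname{End}V_1\otimes1$.

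III. Put
$$A(u)=(\dim V_2)^{-1}\operatorname{tr}_{V_2}T^V(u),\qquad B(u)=A(u)^{-1}\,T^V(u).$$
Taking the trace over $V_2$ in $T^V(u)\,d=\alpha(d)\,T^V(u)$, we get $A(u)\,d=\alpha(d)\,A(u)$. So $B(u)$ commutes with $\mathcal D$, and has its coefficients in $\mathrm{Mat}_N\otimes\operatorname{End}V_2$. It remains to check that $A(u)$ and $B(u)$ satisfy (1.1).

Write $R=u-v-P$, $A_1=A_1(u)$, $A_2=A_2(v)$, and similarly for $B$. The relation (1.1) for $T^V=AB$ says that
$$(A_2A_1)^{-1}R\,A_1A_2=B_2B_1\,R\,(B_1B_2)^{-1}.$$
Denote this operator by $\widetilde R$. By the two expressions, it acts trivially on $V_2$ and on $V_1$. Take the trace over $V_1$ in the equality $R\,A_1A_2=A_2A_1\widetilde R$. The products $A_1A_2$ and $A_2A_1$ have the same trace $Z$ over $V_1$, so $RZ=Z\widetilde R$. The series $Z$ is invertible. It is also $\mathrm{SL}_N$-invariant, because every element of $\mathrm{SL}_N$ normalizes $\mathcal D$ and so acts on $V_1\otimes V_2$ as a product of two operators. Hence $Z$ is a combination of $1$ and $P$, and commutes with $R$. We conclude that $\widetilde R=R$, which is (1.1) for both $A$ and $B$. $\square$

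Call an irreducible module *prime* if its dimension exceeds $1$ and it is not a tensor product of two modules of dimensions exceeding $1$.

**Corollary 1.2.** *If $V$ is prime, then the only stable subalgebras of $\operatorname{End}V$ are $\mathbb C$ and $\operatorname{End}V$.*

## 2. Subspaces preserved by intertwining operators

In this section $V$ is a prime $\mathrm Y(\mathfrak{gl}_N)$-module, and $E$ is any finite-dimensional vector space. Call a subspace $X\subset V\otimes E$ *split* if it is preserved by $\operatorname{End}V\otimes1$, that is, if $X=V\otimes E_0$ for some $E_0\subset E$. We give two sufficient conditions for $X$ to be split.

**Proposition 2.1.** *Let $V'$ be an irreducible module which has the same dimension as $V$, but is not similar to $V$. Let*
$$r:V\otimes V'\to V'\otimes V\qquad\text{and}\qquad r':V'\otimes V\to V\otimes V'$$
*be non-zero intertwining operators. Suppose that subspaces $X\subset V\otimes E$ and $X'\subset V'\otimes E$ satisfy*
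$$(r\otimes1)(V\otimes X')\subset V'\otimes X,\qquad (r'\otimes1)(V'\otimes X)\subset V\otimes X'. \tag{2.1}$$
*Then $X$ is split.*

*Proof.* Write $r=\sum b_i\otimes a_i$, where the $b_i\in\operatorname{Hom}(V,V')$ are linearly independent and $a_i\in\operatorname{Hom}(V',V)$. Let $\mathfrak a$ be the span of the $a_i$. Define $\mathfrak a'\subset\operatorname{Hom}(V,V')$ in the same way from $r'$. By (2.1) we have $(\mathfrak a\otimes1)X'\subset X$ and $(\mathfrak a'\otimes1)X\subset X'$.

The intertwining property of $r$ can be written as
$$\sum_i T^{V'}(u)^{-1}\,b_i\,T^V(u)\otimes a_i=\sum_i b_i\otimes T^V(u)\,a_i\,T^{V'}(u)^{-1},$$
where both sides also act on one copy of $\mathbb C^N$. This, and the same equality for $r'$, give
$$T^V\mathfrak a\,(T^{V'})^{-1}\subset(\mathrm{Mat}_N\otimes\mathfrak a)[[u^{-1}]],\qquad T^{V'}\mathfrak a'\,(T^{V})^{-1}\subset(\mathrm{Mat}_N\otimes\mathfrak a')[[u^{-1}]]. \tag{2.2}$$
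So the unital algebra generated by $\mathfrak a\mathfrak a'$ is stable, and it preserves $X$. By Corollary 1.2 it suffices to show that $\mathfrak a\mathfrak a'\not\subset\mathbb C$.

Suppose that $\mathfrak a\mathfrak a'\subset\mathbb C$. By (2.2) the span of $\mathfrak a'V$ is a non-zero submodule of $V'$, so it is $V'$. Hence $\mathfrak a\mathfrak a'\ne0$, and we can choose $a\in\mathfrak a$ and $a'\in\mathfrak a'$ with $aa'=1$. These two maps are invertible, because $\dim V=\dim V'$. Thus $\mathfrak a=\mathfrak a\,a'a=\mathbb Ca$. Now (2.2) gives
$$T^V(u)=m(u)\,a\,T^{V'}(u)\,a^{-1}$$
for a series $m(u)$ with coefficients in $\mathrm{Mat}_N$. Taking the trace over $V$, we see that $m(u)$ is a scalar. So $V'$ is similar to $V$, a contradiction. $\square$

When $V'$ is similar to $V$, the operators $r$ and $r'$ will be scalars and (2.1) says nothing. We then use the next term of the $R$-matrix.

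**Proposition 2.2.** *Let $h\in\operatorname{End}(V\otimes V)$ be such that $1+zh$ intertwines $V(z)\otimes V$ with $V\otimes V(z)$ modulo $z^2$. Let $X\subset V\otimes E$ be a subspace. Suppose that for some $\kappa\in\operatorname{End}(V\otimes E)$ the operator $h\otimes1+1\otimes\kappa$ preserves $V\otimes X$. Then $X$ is split.*

*Proof.* Write
$$h=1\otimes a_0+\sum_{i\geqslant1}b_i\otimes a_i,$$
where the operators $1,b_1,b_2,\dots$ are linearly independent. By the assumption, each $a_i\otimes1$ with $i\geqslant1$ preserves $X$. Let $\mathfrak a$ be the span of $1,a_1,a_2,\dots$

Put $T=T^V(u)$, and let $\dot T$ be its derivative in $u$. The subscripts $[1]$ and $[2]$ will indicate the two copies of $V$. The coefficient of $z$ in the intertwining relation is Sutherland's equation
$$h\,T_{[1]}T_{[2]}-\dot T_{[1]}T_{[2]}=T_{[1]}T_{[2]}\,h-T_{[1]}\dot T_{[2]}.$$
We rewrite it as
$$T_{[1]}^{-1}\,h\,T_{[1]}-T_{[1]}^{-1}\dot T_{[1]}=T_{[2]}\,h\,T_{[2]}^{-1}-\dot T_{[2]}T_{[2]}^{-1}. \tag{2.3}$$
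Fix $i\geqslant1$. Apply to the first copy of $\operatorname{End}V$ in (2.3) a linear functional which is $1$ on $b_i$, and which vanishes on $1$ and on the other $b_j$. The right hand side becomes $Ta_iT^{-1}$. The left hand side becomes a series with coefficients in $\mathrm{Mat}_N\otimes\mathfrak a$. So $\mathfrak a$ generates a stable subalgebra. By Corollary 1.2 it suffices to show that $\mathfrak a\neq\mathbb C$.

Suppose that $\mathfrak a=\mathbb C$. Then $h=b\otimes1+1\otimes a$ for some $a$ and $b$. By (2.3), the series $m(u)=TaT^{-1}-a-\dot TT^{-1}$ has its coefficients in $\mathrm{Mat}_N\otimes1$. Thus
$$\dot T=[T,a]-m(u)\,T.$$
Let $f(u)$ be the scalar series $(\dim V)^{-1}\operatorname{tr}_VT$. Taking the trace over $V$, we get $m=-\dot f/f$. So $F=T/f$ satisfies $\dot F=[F,a]$. The series $F$ depends only on the similarity class of $V$, hence it is rational. A solution of this linear equation has no poles, because differentiation would raise their order. Since $F(\infty)=1$, we get $F=1$. Then $\dim V=1$, a contradiction. $\square$

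## 3. Reflection operators

Fix a non-degenerate symmetric or alternating form on $\mathbb C^N$. Let $\mathfrak g_N$ be its Lie algebra, and let $t$ denote the corresponding transposition in $\mathrm{Mat}_N$. The assignment $T(u)\mapsto T^t(-u)$ defines an involutive automorphism $\theta$ of $\mathrm Y(\mathfrak{gl}_N)$. The module $V^\theta$ has the same vector space and the same submodules as $V$. We have $V(z)^\theta=V^\theta(-z)$, and the flip identifies $(U\otimes V)^\theta$ with $V^\theta\otimes U^\theta$.

The twisted Yangian $\mathrm Y(\mathfrak g_N)$ is the subalgebra generated by the coefficients of the entries of $S(u)=T(u)\,T^t(-u)$. This matrix satisfies the reflection equation
$$R_{12}(u-v)\,S_1(u)\,R^t_{12}(-u-v)\,S_2(v)=S_2(v)\,R^t_{12}(-u-v)\,S_1(u)\,R_{12}(u-v), \tag{3.1}$$
where $R^t$ is the transpose of $R$ in one tensor factor; see [M, Chapter 2]. For a $\mathrm Y(\mathfrak{gl}_N)$-module $V$ and a $\mathrm Y(\mathfrak g_N)$-module $M$, the action on $V\otimes M$ is given by
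$$S^{V\otimes M}(u)=T^V(u)\,S^M(u)\,T^{V^\theta}(u). \tag{3.2}$$

If $M$ is irreducible, then $S^M(u)$ becomes rational after multiplication by an even scalar series. This follows from the classification in [M, Chapter 4]. Scalar factors do not affect submodules. So from now on all matrices $T^V(u)$ and $S^M(u)$ are rational, and irreducible $\mathrm Y(\mathfrak{gl}_N)$-modules are subquotients of tensor products of the $W(a)$. "Generic $z$" will mean all but finitely many $z\in\mathbb C$.

**Lemma 3.1.** *Let $U$ be a $\mathrm Y(\mathfrak{gl}_N)$-module and $M$ an irreducible $\mathrm Y(\mathfrak g_N)$-module. For generic $z$, the submodules of $U(z)\otimes M$ are exactly the subspaces $U_0\otimes M$, where $U_0$ is a submodule of $U$.*

*Proof.* Let $\mathcal A$ be the image of $\mathrm Y(\mathfrak{gl}_N)$ in $\operatorname{End}U$. By (3.2), the image $\mathcal B_z$ of $\mathrm Y(\mathfrak g_N)$ in $\operatorname{End}(U(z)\otimes M)$ lies in $\mathcal A\otimes\operatorname{End}M$. Let $z\to\infty$ with $u$ fixed. Then
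$$S^{U(z)\otimes M}(u+z)\to T^U(u)\qquad\text{and}\qquad S^{U(z)\otimes M}(u)\to S^M(u).$$
The entries of these limits, for various $u$, generate $\mathcal A\otimes\operatorname{End}M$. So there are finitely many elements of $\mathcal B_z$, rational in $z$, which tend to a basis of this algebra. Hence $\mathcal B_z=\mathcal A\otimes\operatorname{End}M$ for generic $z$. $\square$

Let $U$ and $V$ be irreducible $\mathrm Y(\mathfrak{gl}_N)$-modules. By the same argument, $U(z)\otimes V$ and $V\otimes U(z)$ are irreducible for generic $z$. They have the same highest weight, so they are isomorphic. The linear equations for an intertwining operator are polynomial in $z$. Thus we obtain a rational family
$$\check R_{UV}(z):U(z)\otimes V\to V\otimes U(z)$$
of intertwining operators, invertible for generic $z$ and unique up to a scalar function. The operator $\check R_{UV}(z-w)$ intertwines $U(z)\otimes V(w)$ with $V(w)\otimes U(z)$.

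The next proposition gives the analogue of this family for the twisted Yangian. It is based on the usual fusion of solutions of the reflection equation.

**Proposition 3.2.** *Let $V$ be an irreducible $\mathrm Y(\mathfrak{gl}_N)$-module. For every $\mathrm Y(\mathfrak g_N)$-module $M$ there is a rational family of linear maps*
$$K_{V,M}(z):V(z)^\theta\otimes M\to V(z)\otimes M,$$
*invertible for generic $z$, with the following properties.*

(a) *If $X\subset M$ is a submodule, then $K_{V,M}(z)$ maps $V^\theta\otimes X$ to $V\otimes X$.*

(b) *If $M$ is irreducible, then $K_{V,M}(z)$ is an intertwining operator.*

(c) *If $M$ and a $\mathrm Y(\mathfrak{gl}_N)$-module $U$ are irreducible, then up to a scalar function*
$$K_{V,\,U\otimes M}(z)=\bigl(\check R_{UV}(-z)\otimes1\bigr)\bigl(1\otimes K_{V,M}(z)\bigr)\bigl(\check R_{V^\theta U}(-z)\otimes1\bigr). \tag{3.3}$$

*Proof.* By (3.1) and (3.2), the operator $S^M(a)$ on $\mathbb C^N\otimes M$ intertwines $W(a)^\theta\otimes M$ with $W(a)\otimes M$. By (1.1), the operator $R^t(-a-b)$ followed by the flip intertwines $W(b)^\theta\otimes W(a)$ with $W(a)\otimes W(b)^\theta$.

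Let $V$ be a subquotient of $L=W(a_1)\otimes\dots\otimes W(a_n)$, and put $W_i=W(a_i+z)$. Start from
$$L(z)^\theta\otimes M=W_n^\theta\otimes\dots\otimes W_1^\theta\otimes M.$$
Use the first operator to replace $W_1^\theta$ by $W_1$, and the second one to move $W_1$ to the left of all the other $W_j^\theta$. Repeat this with $W_2^\theta,\dots,W_n^\theta$. We obtain an intertwining operator
$$\mathbf S(z):L(z)^\theta\otimes M\to L(z)\otimes M.$$
As an operator on the vector space $L\otimes M$, it is a product of the matrices $S^M_i(a_i+z)$ and $R^t_{ij}(-a_i-a_j-2z)$. In particular it is rational in $z$, and tends to $1$ as $z\to\infty$.

Let $0=L_0\subset L_1\subset\dots$ be the socle filtration of $L$. The module $V$ is a direct summand of some $L_j/L_{j-1}$. Choose a linear map $\iota:V\to L_j$ lifting its embedding, and a linear map $p:L\to V$ whose restriction to $L_j$ is the projection onto this summand. Define
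$$K_{V,M}(z)=(p\otimes1)\,\mathbf S(z)\,(\iota\otimes1).$$
This operator tends to $1$ as $z\to\infty$, so it is invertible for generic $z$. Its matrix elements with respect to $V$ lie in the image of $\mathrm Y(\mathfrak g_N)$ in $\operatorname{End}M$. This gives (a).

Let $M$ be irreducible. By Lemma 3.1, for generic $z$ the subspaces $L_i\otimes M$ form the socle filtration of both $L(z)^\theta\otimes M$ and $L(z)\otimes M$. The isomorphism $\mathbf S(z)$ preserves this filtration. This gives (b).

To prove (c), replace $U$ by $U(w)$. By Lemma 3.1 the module $U(w)\otimes M$ is irreducible for generic $w$, and then so is $V(z)\otimes U(w)\otimes M$ for generic $z$. By (b) and Schur's lemma, the operators
$$K_{V,\,U(w)\otimes M}(z)\qquad\text{and}\qquad\bigl(\check R_{UV}(w-z)\otimes1\bigr)\bigl(1\otimes K_{V,M}(z)\bigr)\bigl(\check R_{V^\theta U}(-w-z)\otimes1\bigr)$$
are proportional. Both are rational in $z$ and $w$. For generic $z$, both are regular and invertible at $w=0$. So they remain proportional at $w=0$. $\square$

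**Corollary 3.3.** *Let $V_1,\dots,V_k$ and $M$ be irreducible. The composition factors of* (0.1) *do not change if the $V_i$ are permuted, or if some $V_i$ is replaced by $V_i^\theta$. The composition factors of $V_1\otimes\dots\otimes V_k$ over $\mathrm Y(\mathfrak{gl}_N)$ do not change under permutations.*

*Proof.* Two polynomial families of modules which are isomorphic for generic $z$ have equal characters for all $z$. Apply this to the operators $\check R_{V_iV_j}(z)$ for adjacent factors, and to $K_{V_k,M}(z)$. $\square$

## 4. Irreducibility of twisted Yangian modules

For a non-zero rational operator function $F(z)$, denote by $[F]$ the leading coefficient of its Laurent expansion at $z=0$. If $F(z)$ intertwines two polynomial families of modules, then $[F]$ intertwines their members at $z=0$. In particular, for irreducible $V$ and $M$ we get a non-zero intertwining operator
$$[K_{V,M}]:V^\theta\otimes M\to V\otimes M.$$

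Call $V$ *self-dual* if $V^\theta$ is similar to $V$. In this case we identify the two spaces so that $T^{V^\theta}(u)=f(u)\,T^V(u)$ for a scalar series $f(u)$. Since $\theta^2=1$, we have $f(u)f(-u)=1$. Then $V^\theta\otimes M=V\otimes M$ by (3.2), and $[K_{V,M}]$ is an endomorphism of this module. Here are our two results on twisted Yangians.

**Theorem 4.1.** *Let $V$ be a real prime $\mathrm Y(\mathfrak{gl}_N)$-module, and let $M$ be any irreducible $\mathrm Y(\mathfrak g_N)$-module. The module $V\otimes M$ is irreducible if and only if one of the following holds:*

(i) *$V$ is not self-dual and $[K_{V,M}]$ is invertible;*

(ii) *$V$ is self-dual and $[K_{V,M}]$ is a scalar.*

**Theorem 4.2.** *Let $V_1,\dots,V_k$ be irreducible $\mathrm Y(\mathfrak{gl}_N)$-modules, all but at most one of them real. Let $M$ be any irreducible $\mathrm Y(\mathfrak g_N)$-module. Then $V_1\otimes\dots\otimes V_k\otimes M$ is irreducible if and only if the $\mathrm Y(\mathfrak{gl}_N)$-modules $V_i\otimes V_j$ and $V_i\otimes V_j^\theta$ are irreducible for all $i<j$, and the $\mathrm Y(\mathfrak g_N)$-modules $V_i\otimes M$ are irreducible for all $i$.*

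Before the proofs we record three consequences.

(a) The modules attached to skew Young diagrams are real [NT]. So Theorem 4.2 applies to all their tensor products. With $M$ trivial, it describes when such a product stays irreducible on restriction to $\mathrm Y(\mathfrak g_N)$.

(b) Shifts of real modules are real. So under the assumptions of Theorem 4.2, the module $V_1(z_1)\otimes\dots\otimes V_k(z_k)\otimes M$ is reducible exactly on a finite union of hyperplanes of the form $z_i=\mathrm{const}$ and $z_i\pm z_j=\mathrm{const}$.

(c) If $V$ is real and self-dual and $V\otimes M$ is irreducible, then $V^{\otimes k}\otimes M$ is irreducible for every $k$.

*Proof of Theorem 4.1.* If $V\otimes M$ is irreducible, then so is $V^\theta\otimes M$ by Corollary 3.3. Schur's lemma then gives (i) or (ii).

Conversely, assume (i) or (ii), and let $X\subset V\otimes M$ be a submodule. It suffices to prove that $X$ is split. Indeed, a split submodule $X=V\otimes M_0$ is preserved by the entries of
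$$T^V(u)^{-1}\,S^{V\otimes M}(u)\,T^{V^\theta}(u)^{-1}=S^M(u),$$
so $M_0$ is $0$ or $M$.

The module $V\otimes V$ is irreducible, so $[\check R_{VV}]$ is a scalar. We normalize this $R$-matrix so that
$$\check R_{VV}(z)=1+zh+O(z^2).$$
Now apply Proposition 3.2(a) to the module $V\otimes M$, and use (3.3) with $U=V$. We find that for generic $z$ the invertible operator
$$\mathcal K(z)=\bigl(\check R_{VV}(-z)\otimes1\bigr)\bigl(1\otimes K_{V,M}(z)\bigr)\bigl(\check R_{V^\theta V}(-z)\otimes1\bigr) \tag{4.1}$$
maps $V^\theta\otimes X$ onto $V\otimes X$. Hence all Laurent coefficients of $\mathcal K(z)$ map $V^\theta\otimes X$ to $V\otimes X$, and all those of $\mathcal K(z)^{-1}$ map $V\otimes X$ to $V^\theta\otimes X$.

Assume (i). Put
$$K=[K_{V,M}],\qquad X'=K^{-1}X,\qquad r'=[\check R_{V^\theta V}],\qquad r=[\check R_{V^\theta V}^{\,-1}].$$
The first two factors in (4.1) have invertible leading coefficients. So, up to non-zero scalars,
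$$[\mathcal K]=(1\otimes K)(r'\otimes1)\qquad\text{and}\qquad[\mathcal K^{-1}]=(r\otimes1)(1\otimes K^{-1}).$$
This yields the inclusions (2.1) with $V'=V^\theta$ and $E=M$. By Proposition 2.1, the subspace $X$ is split.

Assume (ii). We can take $\check R_{V^\theta V}=\check R_{VV}$, and rescale $K_{V,M}(z)$ to the form $1+z\kappa+O(z^2)$. Then
$$\mathcal K(z)=1+z\,(1\otimes\kappa-2\,h\otimes1)+O(z^2).$$
This is the computation by which E. Sklyanin [Sk] obtains the Hamiltonian of an open spin chain. The coefficient of $z$ preserves $V\otimes X$. By Proposition 2.2, the subspace $X$ is split. $\square$

**Lemma 4.3.** *Let $V$ be real and prime. Let $U$ and $M$ be irreducible modules over $\mathrm Y(\mathfrak{gl}_N)$ and $\mathrm Y(\mathfrak g_N)$ respectively. If $V\otimes U$, $V\otimes U^\theta$, $V\otimes M$ and $U\otimes M$ are irreducible, then so is $V\otimes U\otimes M$.*

*Proof.* By Corollary 3.3, and by applying $\theta$, the products of $U$ with $V$ and with $V^\theta$ are irreducible in either order. So $[\check R_{UV}]$ and $[\check R_{V^\theta U}]$ are invertible. The operator $[K_{V,M}]$ is invertible by Theorem 4.1. By (3.3), the operator $[K_{V,U\otimes M}]$ is proportional to the product of these three, and is invertible too.

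If $V$ is self-dual, then $[K_{V,M}]$ is a scalar. The product $[\check R_{UV}]\,[\check R_{V^\theta U}]$ is then an endomorphism of the irreducible module $V\otimes U$, so it is a scalar as well. Hence $[K_{V,U\otimes M}]$ is a scalar. In both cases Theorem 4.1 applies to $V$ and the irreducible module $U\otimes M$. $\square$

*Proof of Theorem 4.2.* Suppose that (0.1) is irreducible. By Corollary 3.3 it remains so when we permute the $V_i$ and replace any of them by $V_i^\theta$. In this way each of the modules listed in the theorem appears as a factor of an irreducible tensor product, so it is irreducible. This part does not use reality.

Conversely, suppose that the listed modules are irreducible. After a permutation we may assume that $V_1,\dots,V_{k-1}$ are real. Write each of them as a tensor product of prime modules, discarding one-dimensional factors. A tensor factor of a real module is real, by Corollary 3.3.

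The longer list of modules so obtained still satisfies the conditions of the theorem. For factors of two different $V_i$ this follows from Corollary 3.3. For the factors of one $V_i$, it follows from the first part of the proof applied to $V_i\otimes M$. So we may assume that $V_1,\dots,V_{k-1}$ are real and prime.

We now use induction on $k$. For $k\leqslant1$ there is nothing to prove. Let $k\geqslant2$, and put $M'=V_3\otimes\dots\otimes V_k\otimes M$. By the inductive assumption, the modules $M'$, $V_1\otimes M'$ and $V_2\otimes M'$ are irreducible. Lemma 4.3 shows that $V_1\otimes V_2\otimes M'$ is irreducible. $\square$

## 5. Irreducibility of induced representations

Let $\mathbf A_m$ be the graded Hecke algebra of $\mathrm{GL}_m$. It is generated by the symmetric group $S_m$ and by commuting elements $x_1,\dots,x_m$. The simple transpositions $s_i$ satisfy
$$s_ix_i-x_{i+1}s_i=1,\qquad s_ix_j=x_js_i\quad(j\neq i,i+1).$$
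Fix any $c\in\mathbb C$, and let $W_n$ be the Weyl group of type $B_n$. The graded Hecke algebra $\mathbf B_n$ is generated by $W_n$ and $x_1,\dots,x_n$. It has the relations of $\mathbf A_n$, and the last simple reflection satisfies
$$s_nx_n+x_ns_n=c,\qquad s_nx_j=x_js_n\quad(j<n).$$

Write $\pi\times\pi'$ and $\pi\rtimes\sigma$ for modules induced from the parabolic subalgebras $\mathbf A_m\otimes\mathbf A_{m'}\subset\mathbf A_{m+m'}$ and $\mathbf A_m\otimes\mathbf B_n\subset\mathbf B_{m+n}$ respectively. For an $\mathbf A_m$-module $\pi$, let $\pi(z)$ be its pullback through $x_i\mapsto x_i+z$. Let $\pi^\theta$ be its pullback through $x_i\mapsto-x_{m+1-i}$, $s_i\mapsto s_{m-i}$.

An irreducible $\pi$ with $m\geqslant1$ is *real* if $\pi\times\pi$ is irreducible, and *self-dual* if $\pi^\theta\cong\pi$. It is *prime* if it is not a product of two modules of smaller rank.

In the localized algebra the elements $\tau_i=s_i-(x_i-x_{i+1})^{-1}$ and $\tau_n=s_n-c\,(2x_n)^{-1}$ satisfy the braid relations [Lu]. Their products $\tau_w$ define the standard intertwining operators
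$$\check R_{\pi\pi'}(z):\pi(z)\times\pi'\to\pi'\times\pi(z),\qquad K_{\pi,\sigma}(z):\pi(z)^\theta\rtimes\sigma\to\pi(z)\rtimes\sigma.$$
These are rational in $z$, invertible for generic $z$, and functorial in the modules. The formula (3.3) holds for them, because it corresponds to a factorization of the Weyl group element $w$ in which the lengths add. So Proposition 3.2 and Corollary 3.3 remain true, with $\times$ and $\rtimes$ in place of $\otimes$.

**Theorem 5.1.** *Let $\pi$ be a real prime $\mathbf A_m$-module, and let $\sigma$ be any irreducible $\mathbf B_n$-module. Then $\pi\rtimes\sigma$ is irreducible if and only if either $\pi$ is not self-dual and $[K_{\pi,\sigma}]$ is invertible, or $\pi$ is self-dual and $[K_{\pi,\sigma}]$ is a scalar.*

*Proof.* The *only if* part follows from Schur's lemma as before. For the converse we pass to Yangian modules. Take $N=2l$ with $l>m+n$.

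I. The Drinfeld functor [D, Ar] takes an $\mathbf A_m$-module $\pi$ to
$$D(\pi)=(\mathbb C^N)^{\otimes m}\otimes_{S_m}\pi,\qquad T(u)\mapsto R_{01}(u-x_1)\cdots R_{0m}(u-x_m).$$
We use the following known facts. The functor is exact, it turns $\times$ into $\otimes$, and $D(\pi(z))=D(\pi)(z)$. In ranks less than $N$ it is faithful and preserves irreducibility. An irreducible $\pi$ is labelled by a multisegment, and each segment contributes one root to one of the Drinfeld polynomials of $D(\pi)$. This gives an additive bijection between multisegments with all segments shorter than $N$ and the similarity classes of irreducible Yangian modules.

Put $V=D(\pi)$ and $V'=D(\pi^\theta)$. These modules have equal dimensions, since $\pi\cong\pi^\theta$ over $S_m$. They are similar only if $\pi$ is self-dual.

The module $V$ is prime. Indeed, in a non-trivial factorization $V\cong V_1\otimes V_2$ the factors are similar to $D(\pi_1)$ and $D(\pi_2)$, where the multisegments of $\pi_1$ and $\pi_2$ add up to that of $\pi$. Then $\pi_1\times\pi_2$ is irreducible and isomorphic to $\pi$, contrary to the assumption.

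II. Let $e_1,\dots,e_N$ be the standard basis of $\mathbb C^N$. For any rank $q$, extend the action of $S_q$ on $(\mathbb C^N)^{\otimes q}$ to $W_q$. The last simple reflection acts on the last tensor factor by exchanging $e_i$ and $e_{i+l}$ for all $i\leqslant l$. For a $W_q$-module $X$ put
$$\widetilde D(X)=(\mathbb C^N)^{\otimes q}\otimes_{W_q}X,$$
as in [CGM]. We need only the vector space, and no twisted Yangian action on it. This functor is exact. By transitivity of induction there are isomorphisms
$$\widetilde D(\pi\rtimes\sigma)=D(\pi)\otimes\widetilde D(\sigma),$$
which are natural with respect to linear maps commuting with the Weyl groups, and are compatible with $D(\pi\times\pi')=D(\pi)\otimes D(\pi')$.

Let $X\subset\pi\rtimes\sigma$ be a non-zero submodule. Form the operator (4.1) from the Hecke algebra intertwiners. For generic $z$ it maps $\pi^\theta\rtimes X$ onto $\pi\rtimes X$. The underlying Weyl group modules do not depend on $z$, so we can apply $\widetilde D$ to all Laurent coefficients.

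The computations in the proof of Theorem 4.1 now apply with $E=\widetilde D(\sigma)$. If $\pi$ is not self-dual they give the inclusions (2.1) for $\widetilde D(X)$; here $D(r)$ and $D(r')$ are non-zero because $N>2m$. If $\pi$ is self-dual they give the hypothesis of Proposition 2.2. In both cases $\widetilde D(X)\subset V\otimes E$ is split.

III. The vector $e=e_1\otimes\dots\otimes e_{m+n}$ generates a free $W_{m+n}$-module of rank one. Hence $y\mapsto e\otimes y$ embeds $\pi\rtimes\sigma$ into $V\otimes E$, and $e\otimes y\in\widetilde D(X)$ if and only if $y\in X$.

As a vector space, $\pi\rtimes\sigma$ is the direct sum of the subspaces $w\otimes(\pi\otimes\sigma)$, where $w$ runs through representatives of $W_{m+n}/(S_m\times W_n)$. Let $Q\in\operatorname{End}V$ be the projection onto the weight space containing the vectors $(e_1\otimes\dots\otimes e_m)\otimes v$ with $v\in\pi$. The first $m$ factors of $ew$ are a permutation of $e_1,\dots,e_m$ exactly when $w\in S_m\times W_n$. So $Q\otimes1$ acts on $\pi\rtimes\sigma$ as the projection onto the summand $1\otimes(\pi\otimes\sigma)$. Since $\widetilde D(X)$ is split, this projection preserves $X$.

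The submodule $X$ is non-zero and stable under $W_{m+n}$, so its projection is non-zero. Thus $X$ meets the subspace $1\otimes(\pi\otimes\sigma)$. This subspace is an irreducible $\mathbf A_m\otimes\mathbf B_n$-module, and it generates $\pi\rtimes\sigma$. Hence $X=\pi\rtimes\sigma$. $\square$

**Theorem 5.2.** *Let $\pi_1,\dots,\pi_k$ be irreducible modules over graded Hecke algebras of general linear groups, all but at most one of them real. Let $\sigma$ be any irreducible $\mathbf B_n$-module. Then $\pi_1\times\dots\times\pi_k\rtimes\sigma$ is irreducible if and only if $\pi_i\times\pi_j$ and $\pi_i\times\pi_j^\theta$ are irreducible for all $i<j$, and $\pi_i\rtimes\sigma$ is irreducible for all $i$.*

*Proof.* The proofs of Lemma 4.3 and Theorem 4.2 use only Theorem 4.1, the formula (3.3), Corollary 3.3 and the existence of a factorization into primes. All of these now hold for the Hecke algebras. $\square$

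Finally, let $F$ be a non-archimedean local field of characteristic zero. Let $G_n$ be $\mathrm{Sp}_{2n}(F)$ or the split group $\mathrm{SO}_{2n+1}(F)$. From now on $\times$ and $\rtimes$ denote normalized parabolic induction of smooth complex representations, and $\pi^\vee$ is the contragredient of $\pi$. An irreducible representation $\pi$ of $\mathrm{GL}_m(F)$ is again called real if $\pi\times\pi$ is irreducible. The real representations include all ladder representations and all twists of irreducible unitary representations, see [LM].

**Theorem 5.3.** *Let $\sigma$ be any irreducible representation of $G_n$. Let $\pi_1,\dots,\pi_k$ be irreducible representations of general linear groups over $F$, all but at most one of them real. Then $\pi_1\times\dots\times\pi_k\rtimes\sigma$ is irreducible if and only if $\pi_i\times\pi_j$ and $\pi_i\times\pi_j^\vee$ are irreducible for all $i<j$, and $\pi_i\rtimes\sigma$ is irreducible for all $i$.*

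*Proof.* The conditions are necessary, because the composition factors do not change when the $\pi_i$ are permuted or replaced by their contragredients. For sufficiency we use three known reductions. Let $\sigma_0$ be the cuspidal representation of a classical group in the support of $\sigma$. For a unitary cuspidal representation $\rho$ of a general linear group put
$$\mathcal X_\rho=\{\rho\,|\det|^s,\ \rho^\vee|\det|^s : s\in\mathbb R\}.$$

(A) Each $\pi_i$ is a product of components supported in the various $\mathcal X_\rho$. Likewise $\sigma$ is determined by its components supported in the sets $\mathcal X_\rho\cup\{\sigma_0\}$. An induced representation is irreducible if and only if, for every $\rho$, the representation induced from the corresponding components is irreducible [Z, J]. So we may assume that only one set $\mathcal X_\rho$ occurs.

(B) Suppose that $\rho\cong\rho^\vee$. The categories of finite length representations supported in $\mathcal X_\rho$ and in $\mathcal X_\rho\cup\{\sigma_0\}$ are equivalent to the categories of modules with real central character over the algebras $\mathbf A_m$ and $\mathbf B_q$ respectively. The parameter $c$ depends only on $\rho$ and $\sigma_0$. These equivalences commute with parabolic induction, and take $\pi^\vee$ to $\pi^\theta$ for irreducible $\pi$; see [Hei, Lu, R, So]. So the statement follows from Theorem 5.2.

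(C) Suppose that $\rho\not\cong\rho^\vee$. Write $\pi_i=\pi_i^+\times\pi_i^-$, where the factors are supported on the twists of $\rho$ and of $\rho^\vee$ respectively. We have $\sigma=\beta\rtimes\sigma_0$ for an irreducible $\beta$ supported on the twists of $\rho$. The representation $\pi_1\times\dots\times\pi_k\rtimes\sigma$ is irreducible if and only if
$$\pi_1^+\times(\pi_1^-)^\vee\times\dots\times\pi_k^+\times(\pi_k^-)^\vee\times\beta \tag{5.1}$$
is irreducible, see [J, LT].

Let $\pi_1,\dots,\pi_{k-1}$ be real. By our conditions, the product of the last three factors in (5.1) is irreducible. Each of the other factors is real, and has an irreducible product with every other factor. For real $\pi$ and irreducible $\pi'$, the product $\pi\times\pi'$ is irreducible if and only if the leading coefficient of the intertwining operator $\pi\times\pi'\to\pi'\times\pi$ is invertible [KKKO, LM]. Invertibility passes to compositions of such operators. Adding the real factors one at a time, we see that (5.1) is irreducible. $\square$
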